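\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tX}{\widetilde X}
\newcommand{\tm}{\widetilde\mu}
\newcommand{\ve}{\varepsilon}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Strictly ergodic models and Furstenberg systems]{Strictly ergodic models and the Furstenberg systems of orbits along fractional powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis described the statistics of the sequences $f(T^{[n^{3/2}]}x)$ along suitable subsequences of averaging intervals. Whether a typical such sequence has only one Furstenberg system was left open. Using a strictly ergodic model of Huang, Shao and Ye, we prove that it does. For every measure preserving system, $1<c<2$, $d\in\N$ and bounded $f_0,\ldots,f_d$, the averages
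\[
\frac1N\sum_{n=1}^N f_0(T^{[n^c]}x)f_1(T^{[(n+1)^c]}x)\cdots f_d(T^{[(n+d)^c]}x)
\]
converge almost everywhere, and we compute the limit. Consequently a typical orbit of a weakly mixing system, observed at the times $[n^c]$, has the statistics of an independent process. We also obtain a pointwise ergodic theorem for two non-commuting transformations, one of which has zero entropy.
\end{abstract}

\maketitle

\section{Introduction}

We first state the results and then compare them with earlier work.

\subsection{Main results}

A {\em system} $(X,\X,\mu,T)$ is an invertible measure preserving transformation of a Lebesgue probability space. A {\em strictly ergodic model} of an ergodic system is a minimal homeomorphism of a compact metric space which has exactly one invariant probability measure and, with this measure, is isomorphic to the system.

Throughout the paper $a$ is an eventually positive logarithmico-exponential function, in the sense of Hardy, such that
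\begin{equation}\label{adm}
c:=\lim_{t\to\infty}\frac{\log a(t)}{\log t}\in(1,2).
\end{equation}
Examples are $t^{3/2}$, $t^c$ and $t^{4/3}\log t+\sqrt2\,t$. The values of $a$ on a bounded interval play no role. We write $[t]$ for the integer part of $t$ and $\nn{\cdot}_k$ for the Host--Kra seminorms.

Our first result says that in a suitable model, a function with small seminorm makes a multiple average small outside a set of polynomially small measure. No rate of convergence is assumed for the system.

\begin{thmA}
Let $(X,\X,\mu,T)$ be an ergodic system and $d\in\N$. There are $\eta=\eta(c,d)>0$ and a strictly ergodic model, again denoted by $(X,T)$, such that for every $\ve>0$ there is $\delta>0$ with the following property.

Let $f_0,\ldots,f_d:X\to[-1,1]$ be Borel functions, and suppose that some $f_j$ is continuous and satisfies $\nn{f_j}_{2^d}\le\delta$. Then for all large $N$ and all $N<N'\le2N$, the set of $(x,u)\in X\times[0,1)$ with
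\[
\Big|\frac1N\sum_{N<n\le N'}\ \prod_{j=0}^df_j(T^{[u+a(n+j)]}x)\Big|>\ve
\]
has measure at most $N^{-\eta}$.
\end{thmA}

From this we get pointwise convergence for any number of functions.

\begin{thmB}
Let $(X,\X,\mu,T)$ be a system, $d\in\N$ and $f_0,\ldots,f_d\in L^\infty(\mu)$. Then the averages
\begin{equation}\label{main}
\frac1N\sum_{n=1}^N f_0(T^{[a(n)]}x)f_1(T^{[a(n+1)]}x)\cdots f_d(T^{[a(n+d)]}x)
\end{equation}
converge for $\mu$-a.e.\ $x$. If the system is ergodic, the limit is the constant
\begin{equation}\label{limit}
\lim_{R\to\infty}\frac1R\int_0^R\int_0^1\int_X\prod_{j=0}^df_j(T^{[u+jr]}y)\,d\mu(y)\,du\,dr .
\end{equation}
\end{thmB}

Let $\omega=(\omega_n)_{n\ge1}$ take values in a compact disc $I$. Extend it in any way to a point of $I^\Z$, and let $\sigma$ be the shift. A {\em Furstenberg system} of $\omega$ is a system $(I^\Z,\nu,\sigma)$ in which $\nu$ is a weak limit point of $\frac1N\sum_{n\le N}\delta_{\sigma^n\omega}$. A shift invariant measure is {\em strongly stationary} if it is preserved by $(\omega_j)_j\mapsto(\omega_{qj})_j$ for every $q\in\N$.

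\begin{thmC}
Let $(X,\X,\mu,T)$ be an ergodic system.
\begin{enumerate}
\item For each $f\in L^\infty(\mu)$ there is a strongly stationary measure $\nu_f$ such that, for $\mu$-a.e.\ $x$, the only Furstenberg system of the sequence $(f(T^{[a(n)]}x))_{n\ge1}$ is $(I^\Z,\nu_f,\sigma)$.
\item The system is weakly mixing if and only if $\nu_f=(f_*\mu)^{\Z}$ for every $f\in L^\infty(\mu)$.
\end{enumerate}
\end{thmC}

For instance, if $T$ is weakly mixing and $\mu(A)=1/2$, then the binary sequence $1_A(T^{[n^{3/2}]}x)$ is normal for a.e.\ $x$. This holds even when $T$ is rigid.

\begin{thmD}
Let $(X,\X,\mu,T)$ be a system, let $(Y,\mathcal Y,\lambda,S)$ be a system of zero entropy, and let $f\in L^\infty(\mu)$ and $g\in L^\infty(\lambda)$. There are sets of full measure $X_0\subset X$ and $Y_0\subset Y$, the first independent of $(Y,S,g)$ and the second independent of $(X,T,f)$, such that
\[
\frac1N\sum_{n=1}^Nf(T^{[a(n)]}x)\,g(S^ny)\longrightarrow\E(f|\I(T))(x)\,\E(g|\I(S))(y)
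\]
for all $x\in X_0$ and $y\in Y_0$. Here $\I(\cdot)$ is the $\sigma$-algebra of invariant sets.

In particular, if $T$ and $S$ act on the same probability space, then the averages $\frac1N\sum_{n\le N}f(T^{[a(n)]}x)g(S^nx)$ converge a.e., whether or not $T$ and $S$ commute.
\end{thmD}

\subsection{Backgrounds}

\subsubsection{Furstenberg systems}

Frantzikinakis \cite{F22} studied the sequences $f(T^{[a(n)]}x)$ for Hardy field functions $a$, with $a(t)=t^{3/2}$ as the leading example. He showed that along a suitable subsequence of averaging intervals, a typical $x$ gives a strongly stationary Furstenberg system. From this he deduced the $L^2$ convergence of the non-commuting averages in Theorem D.

Whether the subsequence can be dispensed with was left open, because this amounts to the pointwise convergence of \eqref{main} for every $d$. Theorem C answers the question for $t^{3/2}$ and for all functions satisfying \eqref{adm}. For the same functions, Theorem D upgrades his mean ergodic theorem to a pointwise one.

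The subsequence results of \cite{F22} also cover functions of faster growth, and there are analogues for polynomials \cite{FH23,HSY23}. We do not settle the uniqueness question in those cases. Our proof uses that $a''$ decays like a power, and it does not apply when $c\ge2$.

\subsubsection{Ergodic averages}

For one function, pointwise convergence along sparse sequences goes back to Bourgain \cite{B89}; see \cite{BKQW} for Hardy sequences. For several functions, Bourgain \cite{B90} treated two linear iterates. Polynomial iterates of distinct degrees were treated by Krause, Mirek and Tao \cite{KMT} and by Kosz, Mirek, Peluse, Wan and Wright \cite{KMPWW}. A recent preprint \cite{OAI} treats the iterates $n,2n,\ldots,dn$ for mixing transformations. We refer to \cite{Kuca} for a survey.

These results do not cover \eqref{main}, where all the iterates have the same growth and the system is arbitrary. Since
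\[
a(n+j)=a(n)+ja'(n)+o(1),
\]
the iterates nearly form an arithmetic progression, and nilfactors of every step enter the limit as $d$ grows.

Huang, Shao and Ye \cite{HSY} proved pointwise convergence for averages over all progressions $n,n+m,\ldots,n+dm$ with $n,m\le N$; see also Chu and Frantzikinakis \cite{CF}. Their idea is to choose a model in which a space of configurations is uniquely ergodic under a larger group. Averages of continuous functions over F\o lner sets of that group then converge uniformly, and one returns to measurable functions by the ergodic theorem for a single function. We use this idea, and their model, for progressions whose first term and difference lie on the curve $(a(n),a'(n))$. Such a curve is far from being a F\o lner set.

\subsection{Main ideas of the proofs}

A spectral estimate first reduces the problem to bounding
\[
B_N(z)=\frac1N\int_N^{2N}\Big(\frac1U\int_0^U\prod_jf_j(T^{a(t)+u+ja'(t)}z)\,du\Big)^2dt,
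\]
where $T^t$ is the suspension flow and $U$ is a power of $N$.

Suppose that $B_N$ is large on a set $E$ of measure greater than $N^{-\eta}$. A displacement of $z$ along its orbit can be compensated by a small change of $t$, and the net effect is to change the difference of the progression. So we may apply the Cauchy--Schwarz inequality using only displacements which stay in $E$. This produces a large correlation of one $f_j$ along parallelepipeds, with no loss depending on the measure of $E$.

The shapes of these parallelepipeds are selected by $E$ and may be very irregular. However, the selection does not depend on $t$, and at time $t$ every shape is dilated by a factor proportional to $a''(t)/a'(t)$. Because of curvature, averaging over $t$ smooths out the selection in the radial direction, with an error which is a negative power of $N$. A second use of the Cauchy--Schwarz inequality then leads to averages over F\o lner sets of the parallelepiped group. In the model of \cite{HSY} these are small at every point, which is a contradiction.

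The Cauchy--Schwarz argument is a weighted form of the generalized von Neumann inequality of Gowers \cite{Go}. Weighted forms appear in \cite{GT}, where the weight is pseudorandom; ours is arbitrary. The smoothing effect of curvature is classical \cite{St}, and smoothing estimates were used for multiple averages of flows in \cite{CDKR}. The Taylor expansion of the iterates and the passage from strong stationarity to non-commuting averages follow \cite{F22}.

\subsection{Organization of the paper}

Section \ref{s2} introduces the suspension and the model, and replaces sums by integrals. Section \ref{s3} derives Theorems B, C and D from Theorem A, which is proved in Section \ref{s4}.

\section{Suspensions, parallelepipeds and characteristic factors}\label{s2}

We write $e(t)=e^{2\pi it}$. Implied constants may depend on $a$, $d$ and the integers $j_i$ introduced below. The integer $N$ is always assumed to be large.

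\subsection{The function $a$}

Logarithmico-exponential functions form a Hardy field. Since $c$ is not an integer, l'H\^opital's rule gives
\begin{equation}\label{reg}
\frac{t\,a^{(i+1)}(t)}{a^{(i)}(t)}\longrightarrow c-i\qquad(i\ge0).
\end{equation}
So $a'$ is eventually positive and increasing, and $a''$ is eventually positive and decreasing. On $[N/2,3N]$ we have
\begin{equation}\label{sizes}
a'\asymp \frac{a(N)}{N}=N^{c-1+o(1)},\qquad a''\asymp \frac{a'(N)}N,\qquad |a'''|\asymp \frac{a'(N)}{N^2}.
\end{equation}
We fix the notation
\begin{equation}\label{par}
\theta=\tfrac1{10}\min(c-1,\,2-c),\qquad U=N^{1-5\theta}.
\end{equation}

\subsection{The suspension flow}

Let $\tX=X\times[0,1)$ and $\tm=\mu\times{\rm Leb}$. For $t\in\R$ put
\[
T^t(x,u)=(T^{[u+t]}x,\ u+t-[u+t]).
\]
This flow preserves $\tm$, and it is ergodic if $T$ is. Functions on $X$ are regarded as functions on $\tX$. For a function $F$ on $\tX$ we write
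\[
T^tF=F\circ T^t,\qquad \Delta_tF=F\cdot T^tF,\qquad \Phi F=\frac1U\int_0^UT^uF\,du .
\]

\begin{lem}\label{lip}
Let $g_0,\ldots,g_d:X\to[-1,1]$ be Borel, and put $P({\bf y})=\prod_iT^{y_i}g_i$ for ${\bf y}\in\R^{d+1}$. Then for all ${\bf y},{\bf y}'\in\R^{d+1}$ and $s\in\R$,
\begin{align*}
\|P({\bf y})-P({\bf y}')\|_{L^2(\tm)}&\ll|{\bf y}-{\bf y}'|^{1/2},\\
\sup_{\tX}|\Phi P({\bf y})-T^s\Phi P({\bf y}')|&\ll|{\bf y}-{\bf y}'|+|s|/U .
\end{align*}
\end{lem}

\begin{proof}
In any interval of length one, the set of $u$ with $[u+y_i]\ne[u+y_i']$ has measure at most $|y_i-y_i'|$. Also $|T^s\Phi F-\Phi F|\le2|s|/U$ whenever $|F|\le1$.
\end{proof}

\subsection{Characteristic factors}\label{ss-hk}

Let the system be ergodic and $k\ge2$. We use the following results of Host and Kra \cite{HK}. There is a measure $\mu^{[k]}$ on $X^{\{0,1\}^k}$, with all marginals equal to $\mu$, such that
\[
\nn{g}_k=\Big(\int\bigotimes_{\alpha\in\{0,1\}^k}g\ d\mu^{[k]}\Big)^{1/2^k}
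\]
is a $T$-invariant seminorm on bounded real functions. It satisfies $\nn g_k\le\|g\|_{2^k}$ and
\begin{equation}\label{gcs}
\Big|\int\bigotimes_\alpha g_\alpha\,d\mu^{[k]}\Big|\le\prod_\alpha\nn{g_\alpha}_k .
\end{equation}
There is a factor $\ZZ_{k-1}$, which is an inverse limit of nilsystems, such that $\nn g_k=0$ if and only if $\E(g|\ZZ_{k-1})=0$. Finally, the averages $\frac1N\sum_{n\le N}\prod_{j}T^{jn}f_j$ converge in $L^2(\mu)$ for bounded $f_j$.

For nilsystems we use a theorem of Tsinas; see also Richter \cite{R}.

\begin{thm}[\cite{Ts}]\label{nil}
Let $a_0,\ldots,a_d$ be logarithmico-exponential functions of polynomial growth. Assume that there is $\kappa>0$ such that every real linear combination $b$ of them either has a finite limit at infinity, or satisfies $|b(t)-p(t)|/t^\kappa\to\infty$ for all $p\in\mathbb Q[t]$. Then for every nilsystem $(Z,T)$, all $f_0,\ldots,f_d\in C(Z)$ and every $x\in Z$, the averages $\frac1N\sum_{n\le N}\prod_jf_j(T^{[a_j(n)]}x)$ converge.
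\end{thm}

The functions $a_j(t)=u+a(t+j)$ satisfy the hypothesis for every $u\in\R$. Indeed, each linear combination of them has the form $c_0a+c_1a'+c_2+o(1)$, so we can take $\kappa=(c-1)/2$.

\subsection{The model}

Let $T$ be a homeomorphism of a compact metric space $X$. Let $(n_0,{\bf n})\in\Z\times\Z^k$ act on $X^{\{0,1\}^k}$ by applying $T^{n_0+\alpha\cdot{\bf n}}$ to the coordinate $\alpha$. The space of parallelepipeds ${\bf Q}^{[k]}(X)$ is the smallest closed invariant set containing the diagonal.

\begin{thm}[{Huang, Shao and Ye \cite[Theorem A(2)]{HSY}, \cite{HSY17}}]\label{model}
For each $k$, every ergodic system has a strictly ergodic model in which $\mu^{[k]}$ is the only $\Z^{k+1}$-invariant probability measure on ${\bf Q}^{[k]}(X)$.
\end{thm}

We need the following consequence for the suspension.

\begin{lem}\label{cubes}
Let $k\ge2$, let $(X,T)$ be a model as in Theorem \ref{model}, and let $g:X\to[-1,1]$ be continuous. As $\min(U,L_1,\ldots,L_{k-1})\to\infty$,
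\[
\sup_{z\in\tX}\int_{[-1,1]^{k-1}}\big(\Phi\Delta_{L_1q_1}\cdots\Delta_{L_{k-1}q_{k-1}}g\big)^2(z)\,dq\le2^{k-1}\nn g_k^{2^k}+o(1).
\]
\end{lem}

\begin{proof}
Let $z=(x,u)$ and expand the square. The integral is $2^{k-1}$ times the mean value of $\prod_{\alpha\in\{0,1\}^k}g(T^{[s_0+\alpha\cdot{\bf s}]}x)$ over the set
\[
\Omega=\{(s_0,{\bf s})\in\R^{k+1}:\ s_0,\,s_0+s_k\in[u,u+U],\ |s_i|\le L_i\ (1\le i<k)\}.
\]
Fix the vector $v=(v_0,{\bf v})$ of fractional parts of $(s_0,{\bf s})$. What remains is the average of the continuous function $\bigotimes_\alpha g\circ T^{[v_0+\alpha\cdot{\bf v}]}$ along the orbit of $(x,\ldots,x)$, taken over $(\Omega-v)\cap\Z^{k+1}$.

Only finitely many such functions occur, and these subsets of $\Z^{k+1}$ are asymptotically invariant, uniformly in $u$ and $v$. By unique ergodicity, the average differs from the integral with respect to $\mu^{[k]}$ by $o(1)$, uniformly in $x,u,v$. By \eqref{gcs} that integral is at most $\nn g_k^{2^k}$.
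\end{proof}

\subsection{From sums to integrals}

Let $d\ge0$, let $j_0=0,j_1,\ldots,j_d$ be distinct integers, and let $g_0,\ldots,g_d:X\to[-1,1]$ be Borel. For $r\in\R$ put
\[
G_r=\prod_{i=0}^dT^{j_ir}g_i .
\]

\begin{prop}\label{smooth}
For all integers $N<N'\le2N$,
\[
\Big\|\frac1N\sum_{N<n\le N'}\prod_{i=0}^dT^{a(n+j_i)}g_i-\frac1N\int_N^{N'}T^{a(t)}\Phi G_{a'(t)}\,dt\Big\|_{L^2(\tm)}\ll N^{-\theta/2}.
\]
\end{prop}

\begin{proof}
Denote the normalized sum by $A$. We have $a(n+j_i)=a(n)+j_ia'(n)+O(a''(N))$. By Lemma \ref{lip}, for $t\in[n-1,n]$,
\[
\sup_{\tX}\Big|\Phi\prod_iT^{a(n+j_i)}g_i-T^{a(t)}\Phi G_{a'(t)}\Big|\ll a''(N)+\frac{a'(N)}U\ll N^{-\theta}.
\]
So it suffices to show that $\|(1-\Phi)A\|_2\ll N^{-\theta/2}$.

Put $K=[N^{2-c-2\theta}]$ and
\[
\Pi_n=\frac1K\sum_{l=1}^KT^{a(n+l)},\qquad A'=\frac1N\sum_{N<n\le N'}\Pi_nG_{a'(n)} .
\]
For $1\le l\le K$ we have $a(n+l+j_i)=a(n+l)+j_ia'(n)+O(Ka''(N))$. Shift the summation variable in $A$ by $l$, average over $l$, and use Lemma \ref{lip}. This gives
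\[
\|A-A'\|_2\ll K/N+(Ka''(N))^{1/2}\le N^{-\theta+o(1)} .
\]

Write $T^t=\int e(t\xi)\,dE(\xi)$ by Stone's theorem. Let $E_1,E_2,E_3$ be the spectral projections of the sets
\[
|\xi|<N^{4\theta-1},\qquad N^{4\theta-1}\le|\xi|\le N^\theta,\qquad|\xi|>N^\theta .
\]
They commute with $\Phi$ and $\Pi_n$. For the low frequencies,
\[
\|(1-\Phi)E_1A'\|_2\ll UN^{4\theta-1}=N^{-\theta}.
\]
For the high frequencies, Lemma \ref{lip} gives, for every $r$,
\[
\|E_3G_r\|_2^2\le N^\theta\int_0^{N^{-\theta}}\|T^sG_r-G_r\|_2^2\,ds\ll N^{-\theta}.
\]
Hence $\|E_3A'\|_2\ll N^{-\theta/2}$.

Finally, if $\|\psi\|_2=1$, then $|\langle E_2A',\psi\rangle|^2\le\frac1N\sum_{N<n\le2N}\|\Pi_n^*E_2\psi\|_2^2$. Therefore
\[
\|E_2A'\|_2^2\le\sup_\xi\frac1{K^2}\sum_{l,l'=1}^K\Big|\frac1N\sum_{N<n\le2N}e\big(\xi(a(n+l)-a(n+l'))\big)\Big|,
\]
where $\xi$ runs over the middle range. For $l\ne l'$ the derivative of the phase is monotone. Its absolute value is comparable to $|\xi||l-l'|a''(N)$, which is at most $N^{-\theta+o(1)}$. The Kusmin--Landau inequality \cite[Theorem 2.1]{GK} therefore bounds the sum over $n$ by $O(1/(|\xi||l-l'|a''(N)))$. Thus
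\[
\|E_2A'\|_2^2\ll\frac1K+\frac{\log K}{N^{4\theta}Ka''(N)}\le N^{-2\theta+o(1)} .
\]
The three estimates together prove the proposition.
\end{proof}

\section{Deducing Theorems B, C and D from Theorem A}\label{s3}

\subsection{Two lemmas}

The first lemma passes from blocks to initial intervals.

\begin{lem}\label{blocks}
Let $|b_n|\le1$, $1<\rho<2$ and $N_i=[\rho^i]$. If
\[
\limsup_{i\to\infty}\Big|\frac1{N_i}\sum_{N_i<n\le N_{i+1}}b_n\Big|\le\ve,
\]
then $\limsup_N|\frac1N\sum_{n\le N}b_n|\le\frac{\ve}{\rho-1}+\rho-1$.
\end{lem}

\begin{proof}
For $N_i\le N<N_{i+1}$, split $[1,N_i]$ into blocks. Then use $\sum_{l<i}N_l\sim N_i/(\rho-1)$ and $N-N_i\le(\rho-1+o(1))N_i$.
\end{proof}

The second is a version for the suspension of the known theorem for one function.

\begin{lem}\label{single}
If the system is ergodic and $f\in L^\infty(\mu)$, then $\frac1N\sum_{n\le N}T^{a(n)}f\to\int f\,d\mu$ a.e.\ on $\tX$.
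\end{lem}

\begin{proof}
We may assume that $f$ is real, $|f|\le1$ and $\int f\,d\mu=0$. Since $U=o(a(N))$, Birkhoff's theorem gives, for a.e.\ $z$,
\[
\sup_{0\le y\le a(2N)}\Big|\int_0^y\Phi f(T^sz)\,ds\Big|=o(a(N)).
\]
The substitution $y=a(t)$ turns $dt/N$ on $[N,2N]$ into a monotone density of size $O(1/a(N))$. So integration by parts shows that $\frac1N\int_N^{N'}\Phi f(T^{a(t)}z)\,dt\to0$, uniformly in $N<N'\le2N$.

Apply Proposition \ref{smooth} with $d=0$, $N=N_i$ and $N'=N_{i+1}$. The errors are summable in $L^2$, so they tend to zero a.e. Now use Lemma \ref{blocks} with $\ve=0$, and let $\rho\to1$ along a sequence.
\end{proof}

\subsection{The proof of Theorem B assuming Theorem A}

By ergodic decomposition and linearity, we may assume that the system is ergodic and that the $f_j$ take values in $[-1,1]$. We may also assume that $(X,T)$ is the model of Theorem A. Put $k=2^d$, and define on $\tX$
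\[
A_N(f_0,\ldots,f_d)=\frac1N\sum_{n=1}^N\prod_{j=0}^dT^{a(n+j)}f_j .
\]
If $f_0',\ldots,f_d'$ also take values in $[-1,1]$, then Lemma \ref{single} gives
\begin{equation}\label{approx}
\limsup_{N\to\infty}|A_N(f_0,\ldots,f_d)-A_N(f'_0,\ldots,f'_d)|\le\sum_{j=0}^d\|f_j-f_j'\|_1\quad\text{a.e.}
\end{equation}

\subsubsection{Functions with zero seminorm}

Suppose that $\nn{f_j}_k=0$ for some $j$. Given $\ve\in(0,1)$, take $\delta$ from Theorem A. Choose a continuous $g:X\to[-1,1]$ with $\|g-f_j\|_{2^k}\le\min(\ve,\delta)$. Then $\nn g_k\le\delta$.

Replace $f_j$ by $g$ and put $\rho=1+\sqrt\ve$. By Theorem A and the Borel--Cantelli lemma, the hypothesis of Lemma \ref{blocks} holds at a.e.\ point. Together with \eqref{approx}, this gives
\[
\limsup_{N\to\infty}|A_N(f_0,\ldots,f_d)|\le2\sqrt\ve+\ve\quad\text{a.e.}
\]
Hence the averages tend to zero a.e.

\subsubsection{Convergence on the suspension}

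By the previous step and linearity, we may replace each $f_j$ by $\E(f_j|\ZZ_{k-1})$ when proving convergence. These conditional expectations are $L^1$ limits of continuous $[-1,1]$-valued functions on nilsystem factors. For such functions the averages converge by Theorem \ref{nil}. So by \eqref{approx}, $A_N=A_N(f_0,\ldots,f_d)$ converges a.e.\ on $\tX$ to a bounded function $A_\infty$.

\subsubsection{The limit}

We have $2A_{2N}-A_N\to A_\infty$ in $L^2(\tm)$. Proposition \ref{smooth}, with $j_i=i$ and $g_i=f_i$, shows that
\[
\frac1N\int_N^{2N}T^{a(t)}\Phi G_{a'(t)}\,dt\longrightarrow A_\infty\quad\text{in }L^2(\tm).
\]
Applying $T^s$ changes the left side by $O(|s|/U)$. So $A_\infty$ is invariant under the flow, and hence constant. With $\gamma(r)=\int G_r\,d\tm$ we get
\[
A_\infty=\lim_{N\to\infty}\frac1N\int_N^{2N}\gamma(a'(t))\,dt .
\]
For $m\in\Z$,
\begin{equation}\label{gamma}
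\int_m^{m+1}\gamma(r)\,dr=\int_0^1\!\!\int_0^1\!\!\int_X\prod_{j=0}^dT^{jm}\big(T^{[u+jv]}f_j\big)\,d\mu\,du\,dv .
\end{equation}
So $\frac1R\int_0^R\gamma$ converges, by the mean convergence theorem quoted in Section \ref{ss-hk}. Its limit is \eqref{limit}.

The substitution $r=a'(t)$ turns $dt/N$ on $[N,2N]$ into a monotone probability density of size $O(1/a'(N))$ on $[a'(N),a'(2N)]$. Integration by parts now shows that $A_\infty$ equals \eqref{limit}.

\subsubsection{Return to $X$}

For a.e.\ $x$ there are arbitrarily small $u>0$ with $A_N(x,u)\to A_\infty$. The sequence $a(n)$ is equidistributed modulo one \cite{Bo}, so the set of $n$ with $[u+a(n)]\ne[a(n)]$ has density $u$. Hence
\[
\limsup_{N\to\infty}|A_N(x,0)-A_N(x,u)|\le2(d+1)u .
\]
Since $A_N(x,0)$ is the average \eqref{main}, the theorem follows. \qed

\subsection{The proof of Theorem C}

(1) Let $\nu_{f,r}$ be the distribution of $(f(T^{jr}z))_{j\in\Z}$ under $\tm$. It is shift invariant. Apply Theorem B to the countably many tuples whose entries are monomials in $f$ and $\bar f$. By the Stone--Weierstrass theorem, the weak limit
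\[
\nu_f=\lim_{R\to\infty}\frac1R\int_0^R\nu_{f,r}\,dr
\]
exists, and for a.e.\ $x$ it gives the only Furstenberg system of $(f(T^{[a(n)]}x))_n$. The map $(\omega_j)\mapsto(\omega_{qj})$ sends $\nu_{f,r}$ to $\nu_{f,qr}$, so it preserves $\nu_f$.

(2) If $T$ is weakly mixing, then \eqref{gamma} and Furstenberg's theorem for weakly mixing systems \cite{Fu} show that \eqref{limit} equals $\prod_j\int f_j\,d\mu$. So $\nu_f=(f_*\mu)^\Z$.

Otherwise there is an eigenfunction $f$ with $|f|=1$ and eigenvalue $\zeta\ne1$. The increments of $j\mapsto[u+jr]$ have the form $[r]+\alpha_j$ with $\alpha_j\in\{0,1\}$. Two sums of two consecutive increments differ by at most one, so $\alpha_0\alpha_1\alpha_2\alpha_3$ is neither $0011$ nor $1100$. Hence $\nu_f$ is carried by the closed set of those $\omega$ for which
\[
\omega_{j+1}=\zeta'\zeta^{\alpha_j}\omega_j\qquad(0\le j\le3)
\]
for some $|\zeta'|=1$ and some binary word $\alpha$ other than these two. If $p\ne q$ lie in the support of $f_*\mu$, then no point of this set has $(\omega_0,\ldots,\omega_4)=(p,p,p,q,p)$. Thus $\nu_f\ne(f_*\mu)^\Z$. \qed

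\subsection{The proof of Theorem D}

We use the fact that a strongly stationary system is disjoint from every ergodic system of zero entropy. This is the disjointness property used in \cite{F22}; it rests on \cite{J,F04} and \cite[Proposition 3.12]{FH18}.

Let $X_0$ be the set of $x$ such that $(f(T^{[a(n)]}x))_n$ has mean value $\E(f|\I(T))(x)$ and has a unique Furstenberg system, which is strongly stationary. By Theorems B and C, applied to the ergodic components, $\mu(X_0)=1$.

Let $Y_0$ be the set of $y$ such that $(g(S^ny))_n$ has mean value $\E(g|\I(S))(y)$ and has a unique Furstenberg system, which is ergodic and has zero entropy. Almost every ergodic component of $\lambda$ has zero entropy, so $\lambda(Y_0)=1$ by Birkhoff's theorem.

For $x\in X_0$ and $y\in Y_0$, every limit point of the joint empirical measures of the two sequences is a joining of their Furstenberg systems. By disjointness it is the product measure. Integrating the product of the two zeroth coordinates gives the result. \qed

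\section{Proof of Theorem A}\label{s4}

\subsection{Preparation}

For a function $F$ on $\R$ write $\Delta_sF(u)=F(u)F(u+s)$.

Let $m\in\N$ and $M\ge1$, and let $W:\R\to[0,M]$ be a measurable function vanishing outside $[0,1]$. Put $W_0=W$, and define recursively, for $h\in\R^i$ and $h'\in\R$,
\[
\kappa_i(h)=\int W_i(p,h)\,dp,\qquad W_{i+1}(p,h,h')=\frac{W_i(p,h)\,W_i(p-h',h)}{1+\kappa_i(h)} .
\]
By induction, $W_i\le M^{2^i}$ and $W_i$ vanishes outside $[0,1]\times[-1,1]^i$. Moreover
\[
\int\kappa_{i+1}(h,h')\,dh'=\frac{\kappa_i(h)^2}{1+\kappa_i(h)}\le\kappa_i(h).
\]
So the function $\kappa_W:=\kappa_m$ vanishes outside $[-1,1]^m$ and satisfies
\begin{equation}\label{kappa}
0\le\kappa_W\le M^{2^m},\qquad\int\kappa_W\le\int W .
\end{equation}

Two features of the next lemma matter. The constant does not depend on $M$, and $\kappa_W$ does not depend on the functions or on the slopes.

\begin{lem}\label{cs}
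For $m\in\N$ and $0<\delta<1$ there is $C=C(m,\delta)\ge1$ with the following property. Let $W$ be as above, let $F_0,\ldots,F_m:\R\to[-1,1]$ be measurable, and let $\beta_1,\ldots,\beta_m\in[-B,B]$. Then
\begin{multline*}
\int W(p)\Big(\frac1U\int_0^UF_0(u)\prod_{i=1}^mF_i(u+\beta_ip)\,du\Big)^2dp
\le\Big(\delta+\frac{CB}U\Big)\Big(1+\int W\Big)\\
+C\int\kappa_W(h)\Big(\frac1U\int_0^U\Delta_{\beta_1h_1}\cdots\Delta_{\beta_mh_m}F_0(u)\,du\Big)^2dh .
\end{multline*}
\end{lem}

\begin{proof}
For ${\bf u}=(u,u')$ and $s\in\R$ put ${\bf u}+s=(u+s,u'+s)$, and define $\Delta_s$ on functions of ${\bf u}$ accordingly. Let $\E_{\bf u}$ be the mean over $[0,U]^2$. Translating ${\bf u}$ by at most $B$ changes the mean of a function bounded by one by $O(B/U)$.

Put $\beta_0=0$ and ${\bf F}_j({\bf u})=F_j(u)F_j(u')$. For $0\le i\le m$ and $h\in\R^i$ let
\begin{align*}
{\bf F}_j^h&=\Delta_{(\beta_1-\beta_j)h_1}\cdots\Delta_{(\beta_i-\beta_j)h_i}{\bf F}_j,\\
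I_i&=\iint W_i(p,h)\ \E_{\bf u}\prod_{j\in\{0,i+1,\ldots,m\}}{\bf F}_j^h({\bf u}+\beta_jp)\,dp\,dh .
\end{align*}
Then $I_0$ is the left side of the asserted inequality, and $I_m$ is the last integral on its right side.

Let $i<m$. In $I_i$, translate ${\bf u}$ by $-\beta_{i+1}p$. The factor with $j=i+1$ no longer depends on $p$. Since $\iint W_i\le\int W$, we get
\[
|I_i|\le\int_{[-1,1]^i}\E_{\bf u}|Z(h,{\bf u})|\,dh+O\Big(\frac BU\int W\Big),
\]
where
\[
Z(h,{\bf u})=\int W_i(p,h)\prod_{j\in\{0,i+2,\ldots,m\}}{\bf F}_j^h\big({\bf u}+(\beta_j-\beta_{i+1})p\big)\,dp .
\]
For any $0<\delta_i<1$ we have
\[
|Z|\le\delta_i(1+\kappa_i(h))+\frac{Z^2}{\delta_i(1+\kappa_i(h))} .
\]
Expand $Z^2$ as an integral over $p$ and $p-h'$, and translate ${\bf u}$ back by $\beta_{i+1}p$. This gives
\[
\int\E_{\bf u}\frac{Z^2}{1+\kappa_i(h)}\,dh=I_{i+1}+O\Big(\frac BU\int W\Big).
\]
Therefore
\[
|I_i|\le2^m\delta_i\Big(1+\int W\Big)+\frac{|I_{i+1}|}{\delta_i}+O\Big(\frac B{\delta_iU}\int W\Big).
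\]
Choose successively $\delta_i=\delta\,\delta_0\cdots\delta_{i-1}/(m2^m)$, and combine these $m$ inequalities.
\end{proof}

\subsection{Reduction to a positive average}

Put $k=2^d$ and take the model of Theorem \ref{model}. Let $f_{j^*}$ be the continuous function with small seminorm, and put $g_0=f_{j^*}$. List the other functions $f_j$ as $g_1,\ldots,g_d$, and list the corresponding differences $j-j^*$ as $j_1,\ldots,j_d$. These are nonzero integers.

After replacing $n$ by $n-j^*$, the sum in Theorem A becomes the sum in Proposition \ref{smooth}, up to an error $O(1/N)$. By the Cauchy--Schwarz inequality, the integral in that proposition is at most $B_N^{1/2}$ in absolute value, where
\[
B_N=\frac1N\int_N^{2N}T^{a(t)}\big(\Phi G_{a'(t)}\big)^2\,dt .
\]
By Chebyshev's inequality, the sum and the integral differ by less than $\ve/2$ outside a set of measure $O(\ve^{-2}N^{-\theta})$. So Theorem A, with $\eta=2^{-d}\theta/6$, follows from the next proposition applied with $\ve_1=\ve^2/4$. (We may assume $\ve<1$.)

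\begin{prop}\label{key}
For every $0<\ve_1<1$ there is $\delta=\delta(\ve_1,d)>0$ such that, if $g_0$ is continuous and $\nn{g_0}_k\le\delta$, then for all large $N$
\[
\tm\{B_N>\ve_1\}\le N^{-2^{-d}\theta/5}.
\]
\end{prop}

\subsection{Proof of Proposition \ref{key}}

Using the constants of Lemma \ref{cs}, put
\[
C_1=C(d,\ve_1/4),\qquad\ve_2=\frac{\ve_1}{2C_1},\qquad C_2=C(k-1,\ve_2/4),
\]
and choose $\delta$ so that $2^{k-1}C_2\,\delta^{2^k}\le\ve_2/4$. Put also
\[
H=N^\theta,\qquad V=HN,\qquad M=N^{2^{-d}\theta/5}.
\]
Note that $M^{2^d}=H^{1/5}$ and $H=o(U)$.

Suppose that the conclusion fails for infinitely many $N$, and let $N\to\infty$ through these values. Let $w$ be the indicator function of $\{B_N>\ve_1\}$ divided by the measure of this set. Then
\begin{equation}\label{w}
0\le w\le M,\qquad\int w\,d\tm=1,\qquad\int wB_N\,d\tm\ge\ve_1 .
\end{equation}
We write $\E_t$ for the mean over $t\in[N,2N]$.

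\subsubsection{Changing the difference of the progression}

Let
\[
\Lambda(t)=V\,\frac{a''(t)}{a'(t)} .
\]
By \eqref{reg},
\begin{equation}\label{Lambda}
\tfrac13(c-1)H\le\Lambda(t)\le H\qquad(N\le t\le2N).
\end{equation}
For $p\in[0,1]$ put $t_p=t+pV/a'(t)$. Since $H=o(a'(N))$, we have $t_p-t=o(N)$ and $dt_p/dt=1+o(1)$, uniformly in $p$ and $t$. Taylor's formula and \eqref{sizes} give
\begin{align*}
a(t_p)&=a(t)+Vp+O\big(H^2N/a'(N)\big),\\
a'(t_p)&=a'(t)+\Lambda(t)p+O\big(H^2/a'(N)\big).
\end{align*}
The first error is $UN^{7\theta-(c-1)+o(1)}=o(U)$, and the second is $o(1)$. Changing variables from $t$ to $t_p$ and using Lemma \ref{lip}, we get
\[
B_N=\E_t\,T^{a(t)+Vp}\big(\Phi G_{a'(t)+\Lambda(t)p}\big)^2+o(1),
\]
uniformly on $\tX$ and in $p\in[0,1]$.

Let $W_z(p)=w(T^{-Vp}z)1_{[0,1]}(p)$. Multiply the last formula by $w$, integrate over $\tX$ and over $p$, and use the invariance of $\tm$. By \eqref{w},
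\begin{equation}\label{step1}
\ve_1\le\E_t\int_{\tX}\int W_z(p)\,\big(\Phi G_{a'(t)+\Lambda(t)p}\big)^2(T^{a(t)}z)\,dp\,d\tm(z)+o(1).
\end{equation}

\subsubsection{Passing to parallelepipeds}

For $z\in\tX$ and $h\in\R^d$ put
\[
D(z,h)=\big(\Phi\Delta_{j_1h_1}\cdots\Delta_{j_dh_d}g_0\big)^2(z)\in[0,1].
\]
For a function $F$ on $\tX\times\R^d$ put
\[
\mathcal RF(z,h)=\E_t\,F\big(T^{a(t)}z,\Lambda(t)h\big).
\]
For fixed $z$ and $t$, apply Lemma \ref{cs} with $m=d$, with $\ve_1/4$ in place of $\delta$, and with
\[
W=W_z,\qquad F_i(u)=g_i(T^{u+a(t)+j_ia'(t)}z),\qquad\beta_i=j_i\Lambda(t).
\]
Here $B=O(H)=o(U)$. The function $\kappa(z,h)=\kappa_{W_z}(h)$ is jointly measurable and does not depend on $t$. Since $\iint W_z(p)\,dp\,d\tm(z)=1$, \eqref{kappa} gives
\begin{equation}\label{kappa2}
0\le\kappa\le H^{1/5}\,1_{\tX\times[-1,1]^d},\qquad\iint\kappa\,dh\,d\tm\le1 .
\end{equation}
Inequality \eqref{step1} now becomes $\ve_1\le\ve_1/2+C_1\iint\kappa\,\mathcal RD\,dh\,d\tm+o(1)$.

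Let $D_0(z,h)=D(z,h)$ if $H^{3/4}\le|h_i|\le H$ for all $i$, and let $D_0(z,h)=0$ otherwise. By \eqref{Lambda}, for $h\in[-1,1]^d$ we have $\mathcal RD(z,h)=\mathcal RD_0(z,h)$ unless $\min_i|h_i|\le3H^{-1/4}/(c-1)$. By \eqref{kappa2}, the exceptional $h$ contribute $O(H^{1/5-1/4})=o(1)$. Hence
\begin{equation}\label{step2}
\iint\kappa\,\mathcal RD_0\,dh\,d\tm\ge\ve_2-o(1).
\end{equation}

\subsubsection{Radial smoothing}

Put
\[
D_1(z,h)=\int_0^1D_0\big(z,(1+qH^{-1/2})h\big)\,dq .
\]
We show that $D_0$ may be replaced by $D_1$ in \eqref{step2}.

Let $\mathcal H$ be the $L^2$ space of $\tX\times\R^d$ with the measure $d\tm\,dh/|h_1\cdots h_d|$. The formula $\pi(y,s)F(z,h)=F(T^yz,e^sh)$ defines a strongly continuous unitary representation of $\R^2$ on $\mathcal H$. In its spectral resolution, $\mathcal R$ is multiplication by
\[
m(\xi,\tau)=\E_t\,e\big(\xi a(t)+\tau L(t)\big),\qquad L=\log\Lambda .
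\]
From \eqref{reg} we get $L'(t)\sim-1/t$ and $L''(t)\sim1/t^2$. So, as a function of $y=a(t)$, the phase has second derivative
\[
\tau\,\frac{L''a'-L'a''}{(a')^3}=(1+o(1))\,\frac{c\,\tau}{(ta'(t))^2}.
\]
Its absolute value is comparable to $|\tau|/a(N)^2$. The density of $dt/N$ with respect to $dy$ is monotone and is $O(1/a(N))$. Van der Corput's lemma for oscillatory integrals \cite[Chapter VIII, \S1]{St} therefore gives
\[
|m(\xi,\tau)|\ll|\tau|^{-1/2},
\]
uniformly in $\xi$ and $N$.

The function $D_0-D_1$ is obtained from $D_0$ by the multiplier
\[
1-\int_0^1e\big(\tau\log(1+qH^{-1/2})\big)\,dq=O\big(\min(1,|\tau|H^{-1/2})\big).
\]
The product of the two multipliers is $O(H^{-1/4})$. Since $\|D_0\|_{\mathcal H}\ll(\log H)^{d/2}$, it follows that
\[
\|\mathcal R(D_0-D_1)\|_{\mathcal H}\ll H^{-1/4}(\log H)^{d/2}.
\]
On $[-1,1]^d$ we have $dh\le dh/|h_1\cdots h_d|$. So \eqref{kappa2} and the Cauchy--Schwarz inequality give
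\[
\iint\kappa\,|\mathcal R(D_0-D_1)|\,dh\,d\tm\ll H^{1/5-1/4}(\log H)^{d/2}=o(1).
\]
Now $\kappa$ has integral at most one and $\mathcal R$ is an averaging operator. So \eqref{step2} implies
\begin{equation}\label{step3}
\sup_{z,h}D_1(z,h)\ge\ve_2-o(1).
\end{equation}

\subsubsection{Using the model}

We finally bound $D_1$ at every point. Suppose that $D_1(z,h)\ne0$. Then $\frac12H^{3/4}\le|h_i|\le H$ for all $i$. For $\alpha\in\{0,1\}^d$ put
\[
\ell_\alpha=\sum_{i=1}^d\alpha_ij_ih_i,\qquad F_\alpha(u)=g_0(T^{u+\ell_\alpha}z).
\]
Let $\alpha^*$ be the vertex with $\alpha_i^*=1$ exactly when $j_ih_i<0$. Put $\beta_\alpha=H^{-1/2}(\ell_\alpha-\ell_{\alpha^*})$. For each of the $k-1$ vertices $\alpha\ne\alpha^*$, the number $\ell_\alpha-\ell_{\alpha^*}$ is a nonempty sum of terms $|j_ih_i|$. Hence
\[
\tfrac12H^{1/4}\le\beta_\alpha\ll H^{1/2}.
\]
Use $D_0\le D$, and translate $u$ by $-qH^{-1/2}\ell_{\alpha^*}$, which is $o(U)$. This gives
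\[
D_1(z,h)\le\int_0^1\Big(\frac1U\int_0^UF_{\alpha^*}(u)\prod_{\alpha\ne\alpha^*}F_\alpha(u+\beta_\alpha q)\,du\Big)^2dq+o(1).
\]

Apply Lemma \ref{cs} with $m=k-1$, $W=1_{[0,1]}$ and $\ve_2/4$ in place of $\delta$. In this case $\kappa_W\le1$. List the numbers $\beta_\alpha$, $\alpha\ne\alpha^*$, as $L_1,\ldots,L_{k-1}$. We obtain
\[
D_1(z,h)\le\frac{\ve_2}2+C_2\int_{[-1,1]^{k-1}}\big(\Phi\Delta_{L_1q_1}\cdots\Delta_{L_{k-1}q_{k-1}}g_0\big)^2(T^{\ell_{\alpha^*}}z)\,dq+o(1),
\]
uniformly in $z$ and $h$. All the $L_i$ are at least $\frac12H^{1/4}$, so Lemma \ref{cubes} applies. By the choice of $\delta$,
\[
\sup_{z,h}D_1(z,h)\le\frac{\ve_2}2+2^{k-1}C_2\,\nn{g_0}_k^{2^k}+o(1)\le\frac{3\ve_2}4+o(1).
\]
This contradicts \eqref{step3}. Proposition \ref{key} is proved, and with it Theorem A. \qed

\end{document}
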